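\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\st}{\operatorname{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{con}{Convention}

\begin{document}

\title[Coefficient Rings for Cycle-Level Intersection Theory]{Coefficient Rings for Cycle-Level Intersection Theory on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
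Thomas showed that the equivariant Cartier divisors on a toric variety can be made to act, by commuting operators, on the invariant cycles with rational coefficients. We determine how far the denominators can be removed from this theorem. It holds over every local ring, and over the ring of all algebraic integers. It holds over a subring $R$ of a number field if and only if at most one prime number is not invertible in $R$, and this condition is necessary even for non-singular projective varieties. We also find the exact dimensions in which the obstructions begin. Integer coefficients suffice for all toric varieties of dimension $n$ if and only if $n\leq 2$. A given finite set of two or more primes can always be kept out of the denominators if and only if $n\leq 4$.
\end{abstract}

\maketitle

\section{Introduction}

Intersecting with a Cartier divisor is an operation on Chow groups with integer coefficients. For toric varieties, Thomas \cite{Th} lifted this operation to the invariant cycles themselves, at the price of passing to rational coefficients. In this paper we find out how much of that price has to be paid.

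We start by saying what is to be constructed. Let $X$ be a toric variety and $R$ a commutative ring. Write $\Div_T(X)$ for the group of equivariant Cartier divisors, and $Z_k(X)_R$ for the invariant $k$-cycles with coefficients in $R$. An \emph{action over $R$} assigns to each $D\in\Div_T(X)$, additively in $D$, linear maps $D\cdot{}:Z_k(X)_R\to Z_{k-1}(X)_R$ with the following properties, where $V$ is any invariant subvariety:
\begin{enumerate}
\item $D\cdot[V]$ is a cycle on $V$, and it represents $c_1(\mathcal O(D))\cap[V]$ in $A_*(V)_R$.
\item If $D$ meets $V$ properly, then $D\cdot[V]=[D|_V]$.
\item The operators $D\cdot{}$ commute with one another.
\end{enumerate}
Property (1) is asked for on $V$, where the intersection class is defined in \cite[\S2.3]{F1}, and not merely after pushing forward to $X$. The action of \cite{Th} has this property, and our non-existence results use it.

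The main theorem of \cite{Th} is that every toric variety has an action over $\Q$. It is built from a nested family of subspaces complementary to the spaces $\s^\perp$, which can be obtained from an inner product or a generic flag. Pommersheim and Thomas \cite{PT} applied it to Todd classes, and Fischer and Pommersheim \cite{FP1,FP2} extended it to equivariant cycles and Euler--Maclaurin formulas. All these papers take coefficients in $\Q$ or a larger field. It is pointed out in \cite[\S1.3]{FP1} that the construction is not defined over $\Z$, even for non-singular $X$, because the complements are in general only rational. This leaves the question of whether better complements, or a different construction, could do without denominators. We prove the following.
\begin{enumerate}
\item[(a)] Every toric variety has an action over every local ring, in particular over $\Z_{(p)}$ and over every field. It also has an action over the ring of all algebraic integers (Theorems 4.1 and 4.3).
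\item[(b)] Let $R$ be a subring of a number field. Every toric variety has an action over $R$ if and only if at most one prime number is not invertible in $R$. When this fails, there is a non-singular projective counterexample (Theorem 10.1).
\item[(c)] Let $S$ be a finite set of at least two primes. Every toric variety of dimension $n$ has an action over $\Q$ with denominators prime to $S$ if and only if $n\leq4$ (Theorems 4.2 and 9.1).
\item[(d)] Every toric variety of dimension $n$ has an action over $\Z$ if and only if $n\leq2$ (Theorems 4.2 and 5.1).
\end{enumerate}
Thus any one prime can be avoided, but in general two primes cannot be avoided together.

The reason, roughly, is as follows. The complements which avoid a prime $p$ are locally constant in the $p$-adic topology, and avoiding a second prime forbids this. Complements which avoid $p$ and are nowhere locally constant turn out to be nearly linear. In the limit they produce an anisotropic quadratic form over $\Q_p$, and such a form has at most four variables. A similar alternative between linear maps and maps coming from valuations appears in the study of collinearity-preserving maps by Carter and Vogt \cite{CV} and Hales and Straus \cite{HS}. Their work suggested our approach, but we cannot use their theorems, because a simplicial fan imposes no exact collinearities.

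Sections 2 and 3 show that actions on a complete toric variety are the same thing as choices of complements, if $R$ is torsion-free. Section 4 contains the constructions, and section 5 the threefold needed for (d). In sections 6 and 7 we prove an additivity theorem, which makes the phrase ``nearly linear'' precise. We apply it to non-singular varieties in section 8, and to varieties of a fixed dimension $n\geq5$ in section 9. Section 10 collects the results and says what remains open.

\section{Preliminaries}

Our notation for toric varieties follows \cite{F2} and \cite{Th}. Let $N$ be a lattice of rank $n$ with dual $M$, let $\Sigma$ be a fan in $N$, and let $X=X(\Sigma)$. For $\s\in\Sigma$, the orbit closure is $V(\s)$, the lattice generated by $\s\cap N$ is $N_\s$, and $M(\s)=M\cap\s^\perp$. We write $\tau\to\s$ if $\s$ is a facet of $\tau$. In this case $n_{\tau,\s}$ is the generator of $N_\tau/N_\s$ lying in the image of $\tau$. A subscript $R$ denotes the tensor product with $R$.

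A divisor $D\in\Div_T(X)$ has a local equation $\chi^{m_\s}$ on each affine chart, with $m_\s\in M$ determined modulo $M(\s)$. It meets $V(\s)$ properly exactly when $m_\s\in M(\s)$, and then
$$[D|_{V(\s)}]=\sum_{\tau\to\s}\la m_\tau,n_{\tau,\s}\ra[V(\tau)].$$
For $m\in M(\s)_R$, put $\di_\s(m)=\sum_{\tau\to\s}\la m,n_{\tau,\s}\ra[V(\tau)]$. An $R$-linear combination of the $[V(\tau)]$ with $\tau\to\s$ vanishes in $A_*(V(\s))_R$ if and only if it lies in the image of $\di_\s$ \cite[\S3.4]{F2}.

A \emph{choice of complements over $R$} assigns to each $\s\in\Sigma$ a submodule $\Psi(\s)$ of $M_R$, in such a way that
\begin{enumerate}
\item[(i)] $M_R=\Psi(\s)\oplus M(\s)_R$;
\item[(ii)] $\Psi(\s)\subset\Psi(\tau)$ whenever $\s$ is a face of $\tau$.
\end{enumerate}
For $R=\Q$ this is the definition in \cite{Th}. Condition (i) says that restriction from $\Psi(\s)$ to $\Hom(N_\s,R)$ is an isomorphism. We write $\pi_\s:M_R\to M(\s)_R$ for the projection with kernel $\Psi(\s)$. Both actions and choices of complements can be carried along any ring homomorphism $R\to R'$.

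We shall use toric resolution of singularities in the following form \cite[Theorem 11.1.9]{CLS}: the fan of a projective toric variety has a refinement which contains all its non-singular cones and defines a non-singular projective variety.

\section{Actions and Choices of Complements}

The formula in the next theorem is that of \cite{Th}. We check that it works over any ring, and then that it accounts for all actions.

\begin{theorem}
A choice of complements over $R$ defines an action over $R$ by
\begin{equation}\label{action}
D\cdot[V(\s)]=\sum_{\tau\to\s}\la\pi_\s(m_\tau),n_{\tau,\s}\ra[V(\tau)].
\end{equation}
If $X$ is complete and $R$ is torsion-free, every action over $R$ comes from a unique choice of complements.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{action} equals
$$[(D-\di\chi^{m_\s})|_{V(\s)}]+\di_\s(\pi_\s m_\s),$$
which gives properties (1) and (2).

For commutativity, let $\s$ be a face of $\tau$ of codimension two, and let $\beta,\g$ be the two cones between them. Given divisors $D$ and $E$, let $d,e\in M(\s)_R$ be the images under $\pi_\s$ of their local equations on $\tau$. For $\delta\in\{\beta,\g\}$, the functional $m\mapsto\la\pi_\delta m,n_{\tau,\delta}\ra$ on $M(\s)_R$ is given by an element $u_\delta\in(N_\tau/N_\s)_R$ which lifts $n_{\tau,\delta}$. Since $\pi_\delta\pi_\s=\pi_\delta$, the coefficient of $[V(\tau)]$ in $D\cdot(E\cdot[V(\s)])$ is $\sum_\delta\la e,n_{\delta,\s}\ra\la d,u_\delta\ra$. Its coefficient in the commutator is therefore
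$$\la e\wedge d,\ n_{\beta,\s}\wedge u_\beta+n_{\g,\s}\wedge u_\g\ra.$$
The product $n_{\delta,\s}\wedge u_\delta$ does not depend on the lift $u_\delta$. Using integral lifts, we see that the two products are generators of $\bigwedge^2(N_\tau/N_\s)$ with opposite orientations. So their sum is zero.

Now suppose that $X$ is complete, that $R$ is torsion-free, and that an action is given. Then each $\di_\s$ is injective. Let $M_R$ act on cycles through the principal divisors. By property (1), $m\cdot[V(\s)]=\di_\s(\pi_\s m)$ for a unique linear map $\pi_\s:M_R\to M(\s)_R$. By property (2), this map is a projection. Let $\Psi(\s)$ be its kernel. Writing $D=(D-\di\chi^{m_\s})+\di\chi^{m_\s}$, we obtain \eqref{action}.

It remains to show that if $m\in\Psi(\s)$ and $\g\to\s$, then $m\cdot[V(\g)]=0$. Let $\tau\to\g$, and let $c$ be the coefficient of $[V(\tau)]$ in $m\cdot[V(\g)]$. With $\beta$ as above, pick $m'\in M(\beta)$ with $\la m',n_{\g,\s}\ra\neq0$. The coefficient of $[V(\tau)]$ in
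$$m\cdot(m'\cdot[V(\s)])=m'\cdot(m\cdot[V(\s)])=0$$
is $\la m',n_{\g,\s}\ra c$. Hence $c=0$.
\end{proof}

\begin{rem}
If $X$ is non-singular, each $[V(\s)]$ is obtained from $[X]$ by proper intersections with Cartier divisors. As in \cite[\S8]{Th}, an action then makes $Z_*(X)_R$ a cyclic module over a polynomial ring, and hence a commutative ring having the Chow ring as a quotient. So the next section also provides intersection products on cycles.
\end{rem}

\section{Three Constructions}

The first construction uses echelon forms modulo $p$. On rays it is the familiar colouring of projective space by a valuation; see \cite{HS}.

\begin{theorem}
Let $p$ be a prime, and let $R$ be a ring in which all other primes are invertible. An ordered basis of $N$ determines an action over $R$ on $X(\Sigma)$ for every fan $\Sigma$ in $N$. If $f:X'\to X$ is given by a subdivision of fans, then $f_*(f^*(D)\cdot z)=D\cdot f_*(z)$.
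\end{theorem}

Every local ring satisfies the hypothesis for some $p$.

\begin{proof}
We may assume that $R=\Z_{(p)}$. Identify $N$ with $\Z^n$. Let $I(\s)$ be the set of indices $j$ such that some vector of $N_\s/pN_\s\subset\F_p^n$ has its first non-zero entry in position $j$. Let $\Psi(\s)$ be spanned by the coordinate functions $e_j^*$ with $j\in I(\s)$. By row reduction, these restrict to a basis of $\Hom(N_\s,\F_p)$, and therefore to a basis of $\Hom(N_\s,R)$. If $\s$ is a face of $\tau$ then $I(\s)\subset I(\tau)$. So $\Psi$ is a choice of complements.

The projection formula can be checked over $\Q$. There it holds by \cite[Theorem 7.1]{Th}, which for a subdivision requires only that a cone and a subcone of the same dimension have the same complement.
\end{proof}

\begin{theorem}
Every toric variety of dimension at most two has an action over $\Z$. If $R$ is a subring of $\Q$ in which only finitely many primes are not invertible, every toric variety of dimension at most four has an action over $R$.
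\end{theorem}

\begin{proof}
For $n\leq2$, condition (ii) on complements is automatic, so any integral complements will do.

For the second statement, let $S$ be the set of non-invertible primes, which we may take to be non-empty, and let $P$ be their product. Choose integers $\alpha,\beta$ such that $t^2+\alpha t+\beta$ is irreducible modulo every $p\in S$. Identify $N$ with the span of the first $n$ basis vectors of $\Z^4$, and restrict to it the bilinear form
$$b(x,y)=(x_1y_1+\alpha x_1y_2+\beta x_2y_2)+P(x_3y_3+\alpha x_3y_4+\beta x_4y_4).$$
Let $\Psi(\s)$ consist of the elements of $M_R$ of the form $b(x,\cdot)$ with $x\in(N_\s)_\Q$. These modules are nested.

Let $p\in S$ and $x\in N_\s\setminus pN_\s$. Put $m=p^{-1}b(x,\cdot)$ if $p$ divides both $x_1$ and $x_2$, and $m=b(x,\cdot)$ otherwise. In either case $m\in M$, and $\la m,x\ra$ is prime to $p$. It follows that $\Psi(\s)$ is free of rank $\dim\s$. Also, each element of $\Psi(\s)\setminus p\Psi(\s)$ is a $p$-adic unit times such an $m$, so $\Psi(\s)\to\Hom(N_\s,R)$ is injective modulo $p$. This holds for all $p\in S$, so the determinant of this map is a unit.
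\end{proof}

\begin{theorem}
Every toric variety has an action over the ring of integers of some number field.
\end{theorem}

\begin{proof}
We use a theorem of Skolem \cite{Sk}, rediscovered by Dade \cite{Da}: a polynomial in several variables, whose coefficients are integers with no common factor, takes a unit value at some point whose coordinates are algebraic integers.

Let $b$ be a bilinear form on $N$ with indeterminate coefficients. The determinant of $b$ on a basis of $N_\s$ is a polynomial in these coefficients. It takes the value $1$ at an integer point, since $N_\s$ is a direct summand of $N$. By Gauss's lemma, Skolem's theorem applies to the product of these determinants over all $\s\in\Sigma$. We obtain a ring of integers $R$ and an $R$-valued form $b$ which is unimodular on every $(N_\s)_R$. Now take $\Psi(\s)=\{b(x,\cdot)\mid x\in(N_\s)_R\}$.
\end{proof}

\section{An Example: A Threefold with No Integral Action}

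\begin{theorem}
For every $n\geq3$ there is a non-singular projective toric variety of dimension $n$ which has no action over $\Z$.
\end{theorem}

\begin{proof}
In $\Z^3$, let
$$v=(1,0,0),\qquad v'=(2,5,0),\qquad w_k=(1,1,2)+k(v+v')\quad(k=0,10,20).$$
Take the complete fan with rays through $v$, $v'$, $w_0$ and $-(v+v'+w_0)$. Make a star subdivision at $w_{10}$, and then one at $w_{20}$. The resulting projective fan contains the six cones spanned by a $w_k$ and one of $v,v'$. These are non-singular, because their generators are independent modulo every prime. Resolve the singularities, keeping these cones, and take the product with $\Proj^{n-3}$.

By Theorem 3.1, an action would give a choice of complements $\Psi$ over $\Z$. Let $m$ and $m'$ generate the complements for the rays through $v$ and $v'$, with $\la m,v\ra=\la m',v'\ra=1$. Put $b=\la m,v'\ra$ and $b'=\la m',v\ra$. Since $v'\equiv2v$ modulo $5$, we have $b\equiv2$ and $b'\equiv3$ modulo $5$. So $|b|,|b'|\geq2$.

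Any two of the integers $\la m,w_k\ra$ differ by at least $10(|b|-1)>2(|b|+2)$. Hence at most one of them has absolute value less than $|b|+3$. The same applies to $m'$, so there is a $w$ among the $w_k$ with
$$|\la m,w\ra|\geq|b|+3,\qquad|\la m',w\ra|\geq|b'|+3.$$
Let $m''$ generate the complement for the ray through $w$, with $\la m'',w\ra=1$. Put $x=\la m'',v\ra$ and $y=\la m'',v'\ra$. They are not both zero, or $\la m'',w\ra$ would be even. The rest of the argument is symmetric in $v$ and $v'$, so assume that $|x|\geq|y|$, and put $a=\la m,w\ra$.

Let $\s$ be spanned by $v$ and $w$. The element $m''-xm$ of $\Psi(\s)$ takes the values $0$ and $1-ax$ on the basis $v,w$ of $N_\s$. So it is divisible by $1-ax$ in $\Psi(\s)$. Evaluating on $v'$, we find that $1-ax$ divides $y-bx$. But
$$|y-bx|\leq(|b|+1)|x|<(|a|-1)|x|\leq|1-ax|.$$
Thus $y=bx$, which contradicts $|x|\geq|y|$.
\end{proof}

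\section{Some Ultrametric Linear Algebra}

Let $F$ be a finite extension of $\Q_p$, with residue field $\kappa$. Give $V=F^n$ the maximum norm, and give its quotients and exterior powers the induced norms. The \emph{reduction} $\overline W$ of a subspace $W$ is the image of its unit ball in $\kappa^n$. It has the same dimension as $W$.

\begin{con}
From now on, a \emph{point} of $\Proj(V)$ is a one-dimensional subspace of $V$ and a \emph{line} is a two-dimensional one. The letter $m$ denotes a point and $\ell$ a line.
\end{con}

If $\mu$ is a unit vector generating $m$, let $d(m,W)$ be the distance from $\mu$ to the subspace $W$. For two points with unit generators we have $d(m,m')=\|\mu\wedge\mu'\|$, and $\mu'$ can be chosen so that this equals $\|\mu-\mu'\|$. Thus $d$ is an ultrametric on $\Proj(V)$, bounded by $1$. The number $d(m,\ell)$ is the least distance from $m$ to a point of $\ell$.

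\begin{lemma}
If $d(m_1,m_1')$ and $d(m_2,m_2')$ are less than $d(m_1,m_2)$, then $m_1+m_2$ and $m_1'+m_2'$ are lines with the same reduction.
\end{lemma}

\begin{proof}
For suitable unit generators, $\|\mu_1\wedge\mu_2-\mu_1'\wedge\mu_2'\|<\|\mu_1\wedge\mu_2\|$.
\end{proof}

Let $0<\e<1$, and let $Y_1,Y_2,Y_3$ be finite sets of points with diameters $\rho_j>0$. We call them \emph{$\e$-separated} if $\rho_j\leq\e\,d(m,m')$ whenever $m\in Y_j$, $m'\in Y_k$ and $j\neq k$. In this case $d(m,m')$ depends only on $j$ and $k$. Let $\lambda_j$ be the distance between the two sets other than $Y_j$. The next lemma turns approximate collinearity into approximate addition.

\begin{lemma}
Let $Y_1,Y_2,Y_3$ be $\e$-separated. Let $\ell$ be a line within $\rho_j$ of the points of $Y_j$, for each $j$, and let $\pi:V\to V/\ell$ be the quotient map. We can choose generators for the points of each $Y_j$, of norm $\lambda_j$ and within $\lambda_j\rho_j$ of one another, with the following property. If $m_j\in Y_j$ have generators $\mu_j$, and $\ell'$ is a line with $d(m_j,\ell')\leq\rho_j$ for $j=1,2,3$, then
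$$\|\pi(\mu_1+\mu_2-\mu_3)\|\leq\max_j\ \max\bigl(\e\|\pi\mu_j\|,\ \lambda_j\,d(m_j,\ell')\bigr).$$
\end{lemma}

\begin{proof}
For each $j$ pick a point of $\ell$ within $\rho_j$ of $Y_j$. The distances between these three points are the $\lambda_j$. Choose generators with $e_1+e_2=e_3$. The three products $e_j\wedge e_k$ then have the same norm, so after a common rescaling $\|e_j\|=\lambda_j$ and $\|e_j\wedge e_k\|=\lambda_1\lambda_2\lambda_3$. Give each point of $Y_j$ a generator within $\lambda_j\rho_j$ of $e_j$.

Given $m_j$ and $\ell'$, choose $e_j'\in\ell'$ with $\|e_j'-\mu_j\|=\lambda_jd(m_j,\ell')$. Then $\|e_j'-e_j\|\leq\lambda_j\rho_j$, so separation gives
$$\|e_j'\wedge e_k'-e_j\wedge e_k\|\leq\e\lambda_1\lambda_2\lambda_3.$$
By Cramer's rule in $\ell'$, we have $e_3'=se_1'+te_2'$ with $|s-1|,|t-1|\leq\e$. Hence $\|\pi(e_1'+e_2'-e_3')\|\leq\e\max_j\|\pi e_j'\|$. Replacing $e_j'$ by $\mu_j$ gives the result.
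\end{proof}

Here is how choices of complements enter. Let $V=M_F$, with coordinates from a basis of $M$. We say that a set of vectors of $N/pN$ \emph{detects} a subspace $W$ of $V$ if no non-zero element of $\overline W$ vanishes on all of them. Suppose that $\Psi$ is a choice of complements over a subring of the valuation ring of $F$. The reduction of $\Psi(\s)_F$ is then a complement to $M(\s)_\kappa$. Consequently,
\begin{equation}\label{detect}
N_\s/pN_\s\ \text{ detects every subspace of }\ \Psi(\s)_F.
\end{equation}

\section{Additivity}

Both of our remaining counterexamples are found in an infinite sequence of fans. To avoid keeping track of how far along the sequence we have to go, we use an ultraproduct.

Suppose that for each positive integer $i$ we are given a finite abelian $p$-group $E_i$ and a space $V_i=F^{n_i}$. Call elements of $E_i$ \emph{independent} if their images in $E_i/pE_i$ are linearly independent. Suppose that we are also given a point $m_x$ of $\Proj(V_i)$ for each $x\in E_i\setminus pE_i$, and a line $\ell_{xy}$ for each independent pair $x,y$.

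Let $E$ and $V$ be the ultraproducts of the $E_i$ and the $V_i$ with respect to a non-principal ultrafilter. Scalars now lie in the ultrapower of $F$, and distances in the ultrapower of $|F|$. A subset of $E$ is \emph{internal} if it is an ultraproduct of subsets of the $E_i$. By \L o\'s's theorem, the results of section 6 hold in $V$, with the images of internal sets in place of finite sets. For the same reason, distances attain their maxima on non-empty internal sets. Note too that if $r<r'$ are distances, then $r\leq|\varpi|r'$, where $\varpi$ is a uniformizer of $F$.

Finally, suppose that we are given a family of internal subgroups of $E$, called \emph{basic}, which is closed under finite intersections. Their cosets form a basis for a topology on $E$. A \emph{cell} is a coset of a basic subgroup which does not meet $pE$. For a cell $C$, let $\diam C$ be the maximum of $d(m_x,m_y)$ for $x,y\in C$. In this section we assume the following.
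\begin{enumerate}
\item[(H1)] Given a cell $C$, an element $x\in C$ and a line $\ell$, there are subcells $C'\ni x$ and $C''$ of $C$ such that no line $m_y+m_z$ with $y\in C'$ and $z\in C''$ has reduction $\overline\ell$.
\item[(H2)] Let $x,y$ be independent, and let $C$ be a cell containing an integer combination of them. There is no dense set of $z\in C$ on which the image of $m_z$ in $V/\ell_{xy}$ is non-zero and has constant reduction.
\item[(H3)] Every cell has positive diameter, and contains a cell of smaller diameter.
\end{enumerate}
By repeated use of (H3), for each positive integer $t$ the subcells of $C$ of diameter at most $|p^t|\diam C$ have dense union in $C$.

\begin{lemma}
Let $G$ be a dense subset of a cell $C$.
\begin{enumerate}
\item[(i)] The diameter of $C$ is attained by two elements of $G$.
\item[(ii)] For any line $\ell$, the maximum $w$ of $d(m_x,\ell)$ on $C$ is attained on $G$, and $C$ has a subcell of diameter at most $w$.
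\item[(iii)] If $C$ contains an integer combination of independent elements $x,y$, then $d(m_z,\ell_{xy})\leq\diam C$ for all $z\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $g\in G$. There is an $x\in C$ with $d(m_x,m_g)=\diam C$. If the statement failed, then by Lemma 6.1 all the lines $m_x+m_z$ with $z\in G$ would have the same reduction. This contradicts (H1).

(ii) Let $d(m_x,\ell)=w$, and take $C'$ and $C''$ from (H1). Pick $z\in G\cap C''$. By (i), there is a $y\in G\cap C'$ with $d(m_y,m_z)\geq\diam C'$. By Lemma 6.1 and (H1), one of $m_y,m_z$ is at distance at least $\diam C'$ from $\ell$. So $\diam C'\leq w$, and if equality holds then $w$ is attained at $y$ or $z$. If $\diam C'<w$, then $w$ is attained at every element of $G\cap C'$.

(iii) Suppose that a unit generator of $m_z$ is further than $\diam C$ from $\ell_{xy}$. Every $m_{z'}$ with $z'\in C$ has a generator within $\diam C$ of this one. So all their images in $V/\ell_{xy}$ are non-zero with the same reduction, contrary to (H2).
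\end{proof}

\begin{theorem}
Let $U_0$ be a basic subgroup, and suppose that every element of $a_0+U_0$ is independent of every element of $b_0+U_0$. Let $t$ be a positive integer, and $\e=|p^t|$. Then there are $a\in a_0+U_0$, $b\in b_0+U_0$ and a basic subgroup $U\subset U_0$ for which the cells
$$C_1=a+U,\qquad C_2=b+U,\qquad C_3=a+b+U$$
have diameter at most $\e$ and have the following properties. Here $\pi:V\to V/\ell_{ab}$ is the quotient map, and $\Lambda$ is the unit ball of $V/\ell_{ab}$.
\begin{enumerate}
\item[(i)] The points $m_x$, for $x\in C_j$, have generators $\mu_x$ such that $\|\pi\mu_x\|\leq1$ and $\|\mu_x-\mu_{x'}\|\leq\e\|\mu_x\|$ for $x,x'\in C_j$.
\item[(ii)] Let $G_j$ be the set of $x\in C_j$ which lie in a subcell $C\subset C_j$ with $\|\mu_x\|\diam C\leq\e$. Then $G_j$ is open and dense in $C_j$.
\item[(iii)] There is a group homomorphism $h:U\to\Lambda/p^t\Lambda$ such that $\pi(\mu_{x+u}-\mu_x)$ represents $h(u)$ whenever $x$ and $x+u$ lie in $G_j$.
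\item[(iv)] Some value of $h$ is represented by a vector of norm $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first arrange that the images of the $C_j$ in $\Proj(V)$ are $\e$-separated. Begin with $a_0,b_0,U_0$, and consider a pair of the cells, say with $\diam C_j\geq\diam C_k$. By (H3) and Lemma 7.1(i), there are $x\in C_j$ and $y\in C_k$ with $d(m_x,m_y)\geq\diam C_j$, each lying in a subcell of diameter at most $\e\diam C_j$. Move $a$ and $b$ within their cells so that $x$ and $y$ become the $j$-th and $k$-th of $a,b,a+b$, and then shrink $U$. This separates the pair. Separation is not lost on passing to subcells, so we can treat the three pairs in turn. In particular, the diameters are now at most $\e$.

By Lemma 7.1(iii), we may apply Lemma 6.2 with $\ell=\ell_{ab}$, obtaining generators $\mu_x$. The maximum of $\|\pi\mu_x\|$ over the three cells is positive, by Lemma 7.1(ii) and (H3). Multiply all the $\mu_x$ by one scalar so that it becomes $1$. This gives (i). By Lemma 7.1(ii), every subcell of $C_j$ contains a cell $C$ with $\|\mu_x\|\diam C\leq1$, and (H3) now gives (ii).

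Let $g(x)$ be the class of $\pi\mu_x$ in $\Lambda/p^t\Lambda$. Apply the estimate of Lemma 6.2 to $\ell'=\ell_{xy}$, bounding the distances to $\ell'$ by Lemma 7.1(iii). We find that
\begin{equation}\label{pexider}
g(x)+g(y)=g(x+y)\qquad\text{if }x\in G_1,\ y\in G_2,\ x+y\in G_3.
\end{equation}
This is Pexider's functional equation on a dense open set, and we solve it in the usual way.

Fix $u\in U$. Call $x\in C_j$ \emph{good} if $x$ and $x+u$ lie in $G_j$, and then put $\Delta(x)=g(x+u)-g(x)$. The good elements form a dense open subset of $C_j$. If $x\in C_1\cup C_2$ and $z\in C_3$ are good and $z-x\in G_1\cup G_2$, then $\Delta(x)=\Delta(z)$ by \eqref{pexider}. Finite intersections of dense open sets are non-empty. So any two good elements of $C_1\cup C_2$ are related in this way to a common $z$, and every good $z$ is related to some $x$. Thus $\Delta$ is constant, and we call its value $h(u)$. Choosing $x$ with $x$, $x+u$ and $x+u+u'$ in $G_1$ shows that $h$ is additive. This proves (iii).

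By Lemma 7.1(ii), $\|\pi\mu_x\|=1$ for some $j$ and some $x\in G_j$. If (iv) failed, then $\|\pi\mu_{x'}-\pi\mu_x\|<1$ for all $x'\in G_j$, contrary to (H2).
\end{proof}

\section{Two Primes: Non-singular Varieties}

\begin{theorem}
Let $R$ be a subring of a number field, and suppose that two distinct primes $p$ and $q$ are not invertible in $R$. Then there is a non-singular projective toric variety which has no action over $R$.
\end{theorem}

\begin{proof}
The ring $R$ is contained in valuation rings of the number field at places $\mathfrak p$ over $p$ and $\mathfrak q$ over $q$. Let $F$ be the completion at $\mathfrak p$, and let $f$ be the residue degree of $\mathfrak q$.

We construct a variety $X_i$ for each positive integer $i$. Let $E_i=\F_p^i$ and $P=E_i\setminus\{0\}$. Choose $r>f|P|$, and let $Q=\F_q^r\setminus\{0\}$. In the lattice
$$N=\Z^i\oplus(\Z^r)^P\oplus\Z^{P\times Q},$$
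consider the vectors
$$v_{x,y}=(q\tilde x,\ p\tilde y_x,\ pq\,e_{x,y})\qquad(x\in P,\ y\in Q).$$
Here $\tilde x$ is an integer lift of $x$, $\tilde y_x$ is an integer lift of $y$ placed in the summand indexed by $x$, and the $e_{x,y}$ are the standard basis vectors. The $v_{x,y}$ are linearly independent over $\Q$. So they span a cone in the fan over the faces of some rational simplex with $0$ in its interior.

If $x_1,\dots,x_k$ are independent, then any vectors $v_{x_1,y_1},\dots,v_{x_k,y_k}$ are independent modulo every prime. Indeed, the first components show this for $p$, the second for $q$, and the third for the other primes. So these vectors span a non-singular cone. Let $X_i$ be a projective resolution which keeps all these cones.

Suppose that every $X_i$ has an action over $R$, and hence a choice of complements. Let $m_{x,y}$ be the point spanned by the complement for the ray through $v_{x,y}$. For fixed $x$, these points take more than $|P|$ values. Otherwise their reductions at $\mathfrak q$ would impose at most $f|P|<r$ linear conditions on $\F_q^r$. They would then all vanish on some $v_{x,y}$, contradicting \eqref{detect} at $\mathfrak q$.

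We can therefore choose one $m_x$ among the $m_{x,y}$ for each $x\in P$, so that the $m_x$ are distinct. Regard them as points of $\Proj(V_i)$, where $V_i=M_F$, and put $\ell_{xy}=m_x+m_y$. Identify $E_i$ with the first summand of $N/pN$. By \eqref{detect},
\begin{equation}\label{smooth}
\text{independent elements }x_1,\dots,x_k\text{ of }E_i\text{ detect }m_{x_1}+\dots+m_{x_k}.
\end{equation}

Declare the basic subgroups of $E$ to be the ultraproducts of subspaces of $E_i$ of codimension $O(\log i)$. We check the hypotheses of section 7, working in $E_i$ for large $i$. A cell is an affine subspace not containing $0$, so any two of its elements are independent.

For (H1), let $C=x+U$. Let $U'$ be the subspace of $U$ on which $\overline\ell$ vanishes, which has codimension at most $2[\kappa:\F_p]$ in $U$. Take $C'=C''=x+U'$. If $y\neq z$ lie in this cell, $\overline\ell$ vanishes on $y-z$. So $y$ and $z$ do not detect $\ell$, whereas they detect $m_y+m_z$.

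For (H2), let $C=z_0+U$, with $z_0$ in the span of $x$ and $y$. Since $x,y$ detect $\ell_{xy}$, the supposed constant reduction is represented by a non-zero $\delta\in M_\kappa$ vanishing on $x$ and $y$. The cell $z_0+(U\cap\ker\delta)$ has a subcell of codimension one which misses the span of $x$ and $y$. For $z$ in this subcell, $x,y,z$ are independent and $\delta$ vanishes on them. By \eqref{smooth}, $\delta$ is not in the reduction of $\ell_{xy}+m_z$. As a dense set must meet this subcell, (H2) follows.

Cells have positive diameter because the $m_x$ are distinct. The rest of (H3) is the following lemma. Its proof combines two standard devices of combinatorics, a rank bound and a density increment.

\begin{lemma}
An affine subspace $C\subset E_i\setminus\{0\}$ of positive dimension contains an affine subspace of smaller diameter whose codimension in $C$ is $O(\log i)$. The implied constant depends only on $\kappa$.
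\end{lemma}

\begin{proof}
The relation $d(m_x,m_y)<\diam C$ is an equivalence relation on $C$. Let $x_1,\dots,x_s$ represent its classes, let $\mu_j$ be a unit generator of $m_{x_j}$, and choose $c\in F$ with $|c|=\diam C$. Consider the $s\times s$ matrix with entries
$$c^{-1}\bigl(\la\mu_j,\tilde x_j\ra\la\mu_k,\tilde x_k\ra-\la\mu_j,\tilde x_k\ra\la\mu_k,\tilde x_j\ra\bigr).$$
Its rank is at most $1+i^2$, because the $\tilde x_j$ lie in $\Z^i$. Its diagonal entries are zero. For $j\neq k$, the vector $c^{-1}\mu_j\wedge\mu_k$ has norm $1$, so by \eqref{smooth} the other entries are units. Reduce the matrix to $\kappa$, and raise each entry to the power $|\kappa|-1$. The result has zeros on the diagonal and ones elsewhere, so its rank is at least $s-1$. Rank is submultiplicative under entrywise products, and therefore
$$s\leq1+(1+i^2)^{|\kappa|-1}.$$

Let $A$ be a largest class, so that it has density at least $1/s$ in $C$. Suppose that $C'$ is an affine subspace of $C$ which meets $A$ and contains some $y\notin A$. By Lemma 6.1, the lines $m_x+m_y$ with $x\in A$ have a common reduction. Let $\delta$ be a non-zero element of it vanishing on $y$. By \eqref{smooth}, $\delta$ vanishes nowhere on $A$.

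The fibres of $\delta$ divide $C'$ into at most $|\kappa|$ parallel affine subspaces, one of which misses $A$. On another one, the density of $A$ is at least $|\kappa|/(|\kappa|-1)$ times its density in $C'$. Starting from $C$, we can repeat this step only $O(\log s)$ times, and we end with an affine subspace contained in $A$.
\end{proof}

Now apply Theorem 7.1 with $t=2$, taking $a_0,b_0$ independent and $U_0$ complementary to their span. Some $h(u)\in\Lambda/p^2\Lambda$ is represented by a vector of norm $1$, so $p\,h(u)\neq0$. But $pu=0$ in $E$. This contradiction shows that some $X_i$ has no action over $R$.
\end{proof}

\section{Two Primes: Dimension Five and Above}

The varieties of the last section have very large dimension. If we allow quotient singularities, the obstruction appears in the first dimension not covered by Theorem 4.2.

\begin{theorem}
Let $R$ be a subring of $\Q$ in which two distinct primes $p$ and $q$ are not invertible. For every $n\geq5$ there is a simplicial projective toric variety of dimension $n$ which has no action over $R$.
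\end{theorem}

\begin{proof}
Let $N=\Z^n$, $F=\Q_p$, $V_i=M_F$ and $E_i=N/p^iN$. For $x\in E_i$, let $\tilde x$ be its lift with coordinates in $[0,p^i)$.

We use a cyclic polytope, the convex hull of the points $(s,s^2,\dots,s^n)$ for $s$ in a long interval of integers. It is simplicial. The polynomials $(s-j)^2(s-k)^2$ and $(s-j)(s-j-1)(s-k)^2$ show that any two vertices span a face, and that two consecutive vertices span a face with any third.

Select distinct vertices as follows: a vertex $v_x$ for each $x\in E_i\setminus pE_i$, and two consecutive vertices $v_{xy},v_{xy}'$ for each independent pair $x,y$. Translate the polytope so that $0$ is an interior point, dilate it by a large factor, and move each vertex a bounded distance to a lattice point. In this way we can arrange, without changing the face structure, that
$$v_x\equiv\tilde x,\qquad v_{xy}\equiv\tilde x,\qquad v_{xy}'\equiv\tilde y\pmod{p^iq}.$$
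The fan over the faces defines a simplicial projective variety $X_i$.

Suppose that every $X_i$ has an action over $R$, and hence a choice of complements. Let $m_x$ be the point spanned by the complement for the ray through $v_x$. Let $\ell_{xy}$ be the line spanned by the complement for the cone on $v_{xy},v_{xy}'$. For $1\leq s<i$ and $\alpha,\beta\in\Z$, statement \eqref{detect} gives:
\begin{enumerate}
\item[(a)] $x$ detects $m_x$, and $x,y$ detect $\ell_{xy}$.
\item[(b)] If $x,u$ are independent, they detect $m_x+m_{x+p^su}$.
\item[(c)] If $x,y,u$ are independent and $z=\alpha x+\beta y+p^su\notin pE_i$, then $x,y,u$ detect $\ell_{xy}+m_z$.
\end{enumerate}
For (c), observe that the lattice $N_\s$ of the cone on $v_{xy},v_{xy}',v_z$ contains the vector $p^{-s}(v_z-\alpha v_{xy}-\beta v_{xy}')$, which is congruent to $u$ modulo $p$. So $x,y,u$ span $N_\s/pN_\s$. The same argument gives (b).

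Declare the basic subgroups of $E$ to be the $p^sE$, for ordinary positive integers $s$. Again we check the hypotheses of section 7.

For (H1), let $C=x+p^sE$. Choose a non-zero $\delta\in\overline\ell$ vanishing on $x$, and then $u$ independent of $x$ with $\delta(u)=0$. By (b), the cells $C'=x+p^{s+1}E$ and $C''=C'+p^su$ are as required.

For (H2), let $C=\alpha x+\beta y+p^sE$. By (a), the supposed constant reduction is represented by a non-zero $\delta$ vanishing on $x$ and $y$. Choose $u$ with $\delta(u)=0$ and $x,y,u$ independent. By (c), this reduction does not occur on the subcell $\alpha x+\beta y+p^su+p^{s+1}E$.

For (H3), let $C$ be a cell. When $i$ is large, the vectors $v_x$ for $x$ in the corresponding coset of $p^sE_i$ take all values modulo $q$. Any linear form modulo $q$ vanishes on some non-zero vector. So by \eqref{detect} at $q$, the points $m_x$ are not all equal, and $\diam C>0$. The relation $d(m_x,m_y)<\diam C$ has at most $p^n$ classes on $C$, since a ball in $\Q_p^n$ is a union of $p^n$ smaller balls. Choose a subcell $C'$ meeting as few classes as possible. Then every subcell of $C'$ meets the same classes. The lines joining two given classes all have the same reduction, by Lemma 6.1. So (H1) shows that $C'$ meets only one class, and $\diam C'<\diam C$.

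We now pass to a limit over $\Q_p$. An element of the ultrapower of $\Z_p$ has a residue modulo each $p^s$, and so has a standard part in $\Z_p$. Taking standard parts of its unit ball, we get from each subspace of $V$ a subspace of $M_F$ with the same dimension and the same reduction. In the same way there is a surjection $E\to\Z_p^n$. We write $\st$ for all these maps. The cells are the inverse images of the residue classes modulo powers of $p$ in
$$\Omega=\Z_p^n\setminus p\Z_p^n\subset N_F.$$

Call $x\in\Omega$ \emph{regular} if, for every positive integer $r$, the set $\st^{-1}(x)$ lies in a cell of diameter at most $|p^r|$. By (H3) and Baire's theorem, the regular elements are dense in $\Omega$. For regular $x$, the point $\phi(x)=\st(m_{x'})$ of $\Proj(M_F)$ is the same for all $x'\in\st^{-1}(x)$. By (a), $x$ detects $\phi(x)$. Our aim is to show that $\phi$ comes from a linear map. We first do so modulo a line.

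\begin{lemma}
Let $L$ be a two-dimensional subspace of $N_F$. There are a two-dimensional subspace $W\subset M_F$ with $W\cap L^\perp=0$, and a non-zero linear map $A:N_F\to M_F/W$, such that for every regular $x$:
\begin{enumerate}
\item[(i)] if $x\in L$, then $\phi(x)\subset W$;
\item[(ii)] if $Ax\neq0$, then the image of $\phi(x)$ in $M_F/W$ lies in the span of $Ax$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_0,b_0\in E$ whose standard parts form a basis of $L\cap\Z_p^n$. For each $t$, apply Theorem 7.1 with $U_0=p^tE$. We use the notation of that theorem, and write $U=p^sE$. Let $\omega_t$ be a unit vector generating $\bigwedge^2\ell_{ab}$, so that $\|\omega_t\wedge\mu\|=\|\pi\mu\|$ for $\mu\in V$. Lift $u\mapsto h(p^su)$ to an additive map $H_t$ from $\Z^n$ to the unit ball of $V$. Since $\Z^n$ maps onto $E/p^tE$, part (iv) of the theorem shows that $\omega_t\wedge H_t$ is non-zero modulo $p$.

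Suppose that $u\in\Z^n$ lies in a cell of diameter at most $|p^r|$, where $r\leq t$, and let $\nu$ be a unit generator of $m_u$. We claim that
\begin{equation}\label{wedge}
\|\omega_t\wedge\nu\wedge H_tu\|\leq|p^r|.
\end{equation}
The element $u$ is independent of $a$ or of $b$. In the corresponding set $G_j$, choose two elements $y$ and $y'=y+p^su$, and put $\lambda=\|\mu_y\|$. All of $y,y',u$ are integer combinations of $y$ and $u$. So by Lemma 7.1(iii), the line $\ell_{yu}$ contains vectors $e,e',e''$ with
$$\|e-\mu_y\|,\ \|e'-\mu_{y'}\|\leq\e\min(1,\lambda),\qquad\|e''-\nu\|\leq|p^r|.$$
That lemma also gives $d(m_y,\ell_{ab})\leq\e$. Together with Theorem 7.1(i), this yields
$$\|e\|=\lambda,\qquad\|e'-e\|\leq\e\lambda,\qquad\|\pi e\|\leq\min(1,\e\lambda).$$
Let $\theta$ be a coordinate function with $|\theta(e)|=\lambda$. The vectors
$$e'-\frac{\theta(e')}{\theta(e)}\,e\qquad\text{and}\qquad e''-\frac{\theta(e'')}{\theta(e)}\,e$$
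lie in the one-dimensional space $\ell_{yu}\cap\ker\theta$. By the estimates above and Theorem 7.1(iii), their images under $\pi$ are within $\e$ of $\pi H_tu$ and within $|p^r|$ of $\pi\nu$, respectively. This proves \eqref{wedge}.

By compactness, $\st(\omega_t)$ and $\st(H_t)$ converge along some sequence $t\to\infty$, say to $\omega$ and $H$. Let $W$ be the subspace with Pl\"ucker vector $\omega$, and let $A$ be induced by $H$. Then $A\neq0$, because $\omega\wedge H$ is non-zero modulo $p$. By (a), $a_0$ and $b_0$ detect $W$, so $W\cap L^\perp=0$.

Let $x$ be regular. Given $r$, take a cell $C\supset\st^{-1}(x)$ of diameter at most $|p^r|$, and an integer vector $u\in C$ with $u\equiv x$ modulo $p^r$. Letting $t\to\infty$ and then $r\to\infty$ in \eqref{wedge}, we get $\omega\wedge\phi(x)\wedge Hx=0$. This gives (ii). If $x\in L$, then for large $t$ the cell $C$ contains an integer combination of $a$ and $b$. Hence $d(m_u,\ell_{ab})\leq|p^r|$, and the same limits give (i).
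\end{proof}

Call a proper subspace $W$ of $M_F$ \emph{admissible} if there is a linear map $A:N_F\to M_F/W$ such that the image of $\phi(x)$ lies in the span of $Ax$, for all regular $x$ outside a finite union of proper subspaces. The subspaces of Lemma 9.1 are admissible.

\begin{lemma}
If $W_1$ and $W_2$ are admissible and $W_1+W_2$ has codimension at least two, then $W_1\cap W_2$ is admissible.
\end{lemma}

\begin{proof}
Any proper subspace $W'$ of $M_F$ vanishes on some $z\in\Omega$. Since $x$ detects $\phi(x)$, we have $\phi(x)\not\subset W'$ for all regular $x$ congruent to $z$ modulo $p$. These $x$ are Zariski dense in $N_F$.

It follows, first, that the maps $A_1,A_2$ attached to $W_1,W_2$ are surjective. Let $B_1,B_2$ be the induced surjections onto $M_F/(W_1+W_2)$. Taking $W'=W_1+W_2$, we see next that $B_1x\wedge B_2x=0$ on a Zariski dense set, and hence for all $x$. If $B_1x=0$, polarization gives $B_1y\wedge B_2x=0$ for all $y$. The target has dimension at least two, so $B_2x=0$. Thus $B_2=TB_1$, where $T$ is an automorphism for which every non-zero vector is an eigenvector. So $T$ is a scalar, and after rescaling $A_2$ we have $B_1=B_2$.

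Now $A_1$ and $A_2$ are induced by a single linear map $A:N_F\to M_F/(W_1\cap W_2)$. Let $x$ be regular, outside $\ker B_1$ and the exceptional subspaces. A generator of $\phi(x)$ has images $c_1A_1x$ and $c_2A_2x$, and comparing them modulo $W_1+W_2$ shows that $c_1=c_2$. So its image modulo $W_1\cap W_2$ is $c_1Ax$.
\end{proof}

We can now finish the proof of the theorem. Fix a regular $w$. Apply Lemma 9.1 to some $L_1$ containing $w$, obtaining $W_1$. Pick a non-zero $\mu\in W_1$ vanishing on $w$, and apply the lemma to some $L_2$ with $w\in L_2\subset\mu^\perp$. The resulting $W_2$ does not contain $\mu$, so $W_1\cap W_2=\phi(w)$. As $W_1+W_2$ has dimension three, $\phi(w)$ is admissible. Apply Lemma 9.1 once more, to some $L_3\subset\phi(w)^\perp$. Then $W_3\cap\phi(w)=0$, so by Lemma 9.2 the zero subspace is admissible.

We therefore have a linear map $A:N_F\to M_F$ such that $Ax$ generates $\phi(x)$ for a dense set of $x\in\Omega$. As in the proof of Lemma 9.2, $A$ is surjective, and hence invertible. Since $x$ detects $\phi(x)$,
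$$|\la Ax,x\ra|=\|Ax\|$$
on this dense set, and by continuity on all of $\Omega$. So the quadratic form $\la Ax,x\ra$ has no non-trivial zero. But every quadratic form over $\Q_p$ in five or more variables has one \cite[Chapter IV, Theorem 6]{Se}. Hence some $X_i$ has no action over $R$.
\end{proof}

\section{The Possible Coefficient Rings}

Theorems 4.1 and 8.1 together give the following.

\begin{theorem}
For a subring $R$ of a number field, the following are equivalent:
\begin{enumerate}
\item[(i)] Every toric variety has an action over $R$.
\item[(ii)] Every non-singular projective toric variety has an action over $R$.
\item[(iii)] At most one prime number is not invertible in $R$.
\end{enumerate}
\end{theorem}

In particular, the number field in Theorem 4.3 cannot be chosen independently of the variety. More generally:

\begin{cor}
Let $R$ be a finitely generated commutative ring. Every toric variety has an action over $R$ if and only if $R_\Q=0$.
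\end{cor}

\begin{proof}
If $R_\Q=0$, then $R$ is a finite product of rings of prime power characteristic, and Theorem 4.1 applies to each factor. Otherwise, by the Nullstellensatz, $R$ maps onto a finitely generated subring of a number field. Only finitely many primes are invertible in this subring, so Theorem 8.1 applies to it.
\end{proof}

In a fixed dimension, Theorems 4.1 and 9.1 give:

\begin{cor}
Let $n\geq5$. The subrings of $\Q$ over which every toric variety of dimension $n$ has an action are exactly $\Q$ and the rings $\Z_{(p)}$.
\end{cor}

For $n\leq2$ every ring will do. For $n=3$ and $n=4$, we have shown that the semilocal subrings of $\Q$ suffice and that $\Z$ does not, but we do not have a complete list. It is longer than the list of semilocal rings. To see this, enumerate the fans of dimension at most four. Having chosen primes $p_1<\dots<p_k$, use Theorem 4.2 to give the $k$-th fan projections $\pi_\s$ with denominators prime to them, and take $p_{k+1}$ larger than $p_k$ and all these denominators. Then all the $p_k$ are avoided at once.

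We do not know whether some ring $\Z[1/c]$ suffices in dimension three or four. Nor do we know the least dimension of a non-singular example in Theorem 8.1. For the semilocal subrings of $\Q$, Theorem 4.2 shows that it is at least five.

\end{document}
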